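\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\Pj}{\mathscr P}
\newcommand{\XX}{\mathbb{XX}}
\newcommand{\XC}{\mathbb{XC}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\id}{\operatorname{id}}

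\title[Continuity of projective homomorphisms]{Continuity of projective homomorphisms of oligomorphic clones is an algebraic property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{08A40, 03C35, 54H15, 54E52, 03E25}
\keywords{Oligomorphic clones, projective homomorphisms, automatic continuity, Polish semigroups, primitive positive interpretations}

\begin{document}

\begin{abstract}
We determine which homomorphisms from a closed oligomorphic clone to the clone of projections are continuous. Such a homomorphism is continuous if and only if it is Borel measurable, if and only if it is determined by its values on finitely many operations. The last condition does not involve the topology. Hence the abstract polymorphism clone of an arbitrary $\omega$-categorical structure decides whether the structure pp-interprets all finite structures. It also decides whether the structure pp-interprets the template of 2-SAT, or that of linear equations over a given finite field. The main tool is an automatic continuity theorem, analogous to one of Bardyla and Elliott, which holds in every closed oligomorphic monoid. We also answer both parts of a question of Pinsker. It is consistent with ZF+DC that all projective homomorphisms of closed oligomorphic clones are continuous. In contrast, ZF proves that two closed oligomorphic clones can be isomorphic without being topologically isomorphic.
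\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Throughout, functions act on the left and are composed from right to left, $\N=\{0,1,\ldots\}$, and $\Omega$ is a countable set. We work in ZFC unless other axioms are named. A \emph{clone} on $\Omega$ is a set $\C$ of finitary operations on $\Omega$ which contains the projections and is closed under composition. Its $k$-ary part is $\C^{(k)}$, and $\pi_1,\pi_2$ are the binary projections. Each $\Omega^{\Omega^k}$ carries the \emph{pointwise topology}, with respect to which composition is continuous. A clone, or a submonoid of $\Omega^\Omega$, is \emph{closed} if it is closed in this topology. It is \emph{oligomorphic} if it contains a permutation group with finitely many orbits on $\Omega^n$ for every $n$. The closed oligomorphic clones are exactly the polymorphism clones $\Pol(\A)$ of countable $\omega$-categorical structures $\A$.

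A \emph{clone homomorphism} preserves arities, projections and composition. It is \emph{projective} if its target is the clone $\Pj$ of projections on $\{0,1\}$. A \emph{pp-interpretation} is a parameter-free interpretation all of whose formulas are existentially quantified conjunctions of atomic formulas. The two notions are linked by the following result.

\begin{theorem}[Bodirsky and Pinsker \cite{TB}]\label{TB}
Let $\A$ be a countable $\omega$-categorical structure. Then $\A$ pp-interprets a finite structure $\B$ if and only if there is a continuous homomorphism $\Pol(\A)\to\Pol(\B)$. It pp-interprets all finite structures if and only if $\Pol(\A)$ has a continuous projective homomorphism.
\end{theorem}

This is the basic source of NP-hardness for constraint satisfaction problems over $\omega$-categorical templates. For finite $\A$ the criterion is purely algebraic, and the role of the topology for infinite $\A$ has been investigated in~\cite{BP,BPP,KP,MP,Pin}. Bodirsky, Pinsker and Pongr\'acz constructed a closed oligomorphic clone with a discontinuous projective homomorphism \cite[Proposition~4.3]{BPP}, and obtained an algebraic criterion for clones of canonical functions. Barto and Pinsker \cite{BP} found an algebraic criterion for interpretations \emph{with parameters} in model-complete cores. Recently, Karl and Pinsker \cite{KP} proved that every projective homomorphism of $\Pol(\A)$ is continuous when $\A$ is a first-order reduct of a homogeneous Ramsey structure in a finite relational language. This gives an algebraic criterion without parameters for those structures. As far as we know, none was available for arbitrary $\omega$-categorical structures, or even for all reducts of finitely bounded homogeneous structures.

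The discontinuous homomorphism in \cite{BPP} is built from an ultrafilter. The axiom of choice is also used in the example from \cite{BEKP} of a closed oligomorphic clone without \emph{reconstruction}, that is, one which is isomorphic but not topologically isomorphic to another closed clone. Pinsker \cite[Question~13]{Pin} asked whether, in suitable models of ZF, closed oligomorphic clones have only continuous projective homomorphisms, and whether they have reconstruction. The first problem is also raised in \cite[Section~2]{BPP}.

In this paper we give an algebraic criterion for all $\omega$-categorical structures and answer Pinsker's question. Our focus on Borel measurable homomorphisms follows Bardyla and Elliott \cite{BE}. They observed that a Borel measurable homomorphism of semigroups is continuous on a comeager set, and that semigroup polynomials can replace group translations in moving this information to an arbitrary point. Their property $\XX$ \cite[Definition~1.1]{BE} asks for polynomials which carry a generic point to any given point and are open on a dense $G_\delta$ set. Oligomorphic monoids need not have this property (Remark~\ref{inj}). In the property defined below, the polynomials run in the opposite direction, from a given convergent sequence to a generic point of a Cantor space. Cancellation in the target then takes the place of openness.

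For $a\in2^\N$, let $a[j\mapsto\varepsilon]$ be $a$ with its $j$-th entry set to $\varepsilon$.

\begin{definition}\label{XC}
A Polish semigroup $S$ has \emph{property $\XC$} if for every convergent sequence $s_n\to s$ in $S$ there are a subsequence $(s_{n_j})_{j\in\N}$ and a continuous map $\Phi:2^\N\to S$ with the following property. For all $a\in2^\N$ and $j\in\N$ there are $b,c\in S$ such that
\[
\Phi(a[j\mapsto0])=b\,s\,c\qquad\text{and}\qquad\Phi(a[j\mapsto1])=b\,s_{n_j}\,c .
\]
\end{definition}

Our counterpart of \cite[Theorem~1.2]{BE} is the following combination of Theorem~\ref{pettis} and Proposition~\ref{oligoXC}.

\begin{theorem}\label{thm:monoid}
Every closed oligomorphic monoid has property $\XC$. Consequently, all its Borel measurable homomorphisms to countable discrete cancellative semigroups are continuous.
\end{theorem}

The proofs apply to several targets besides $\Pj$. A \emph{binary minor} of an operation $f$ is an operation $(x,y)\mapsto f(z_1,\ldots,z_k)$, where each $z_i$ is $x$ or $y$.

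\begin{definition}\label{nearaffine}
A clone $\D$ on a finite field $\F$ of characteristic $p$ is \emph{near-affine} if
\begin{enumerate}[\rm(a)]
\item every $p$-ary operation of $\D$ has the form $\sum_i c_ix_i$ with $c_i\in\F$ and $\sum_ic_i=1$;
\item the operations of $\D$ of any given arity are determined by their binary minors.
\end{enumerate}
\end{definition}

Every clone on $\{0,1\}$ whose binary operations are projections is near-affine. This covers $\Pj$ and the clone generated by the majority operation, which is the polymorphism clone of the template of 2-SAT. The clone of all operations $\sum_i c_ix_i$ with $\sum_i c_i=1$ is near-affine as well. It is the polymorphism clone of the template of linear equations over $\F$.

\begin{definition}
Let $\D$ be a clone on a finite set. We denote by $\Hom(\C,\D)$ the set of homomorphisms from $\C$ to $\D$, viewed as a closed subspace of the compact space $\prod_k(\D^{(k)})^{\C^{(k)}}$. Thus $\xi\in\Hom(\C,\D)$ is \emph{isolated} if there are finitely many operations of $\C$ on which no other homomorphism agrees with $\xi$.
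\end{definition}

The space $\Hom(\C,\D)$ depends only on the abstract clone $\C$. Our main results are the next three theorems. Each item is followed by the place where it is proved.

\begin{theorem}\label{thm:main}
Let $\C$ be a closed oligomorphic clone and let $\D$ be a near-affine clone, for instance $\D=\Pj$. The following are equivalent for $\xi\in\Hom(\C,\D)$ (Propositions~\ref{borelcont}, \ref{contiso} and~\ref{isoborel}):
\begin{enumerate}[\rm(1)]
\item $\xi$ is continuous;
\item $\xi$ is Borel measurable;
\item $\xi$ is isolated.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:structures}
Let $\A$ be a countable $\omega$-categorical structure.
\begin{enumerate}[\rm(1)]
\item $\A$ pp-interprets all finite structures if and only if some binary polymorphism of $\A$ is sent to $\pi_1$ by exactly one projective homomorphism (Corollary~\ref{interpret}).
\item If $\B$ is finite and $\Pol(\B)$ is near-affine, then whether $\A$ pp-interprets $\B$ depends only on the abstract clone $\Pol(\A)$ (Corollary~\ref{interpret}).
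\item Either $\Pol(\A)$ has finitely many projective homomorphisms and all of them are continuous, or it has exactly $2^{2^{\aleph_0}}$ and some of them are discontinuous (Theorem~\ref{dichotomy}).
\end{enumerate}
\end{theorem}

Item (3) says exactly when the conclusion of Karl and Pinsker holds. In Theorem~\ref{ramsey} we recover their continuity result under a weaker hypothesis, with a bound on the number of projective homomorphisms.

Let BP be the statement that every set of reals has the Baire property. Shelah \cite{Sh} proved that ZF+DC+BP is consistent if ZF is.

\begin{theorem}\label{thm:ZF}
The following hold.
\begin{enumerate}[\rm(1)]
\item In ZF+DC+BP, every homomorphism from a closed oligomorphic clone to a near-affine clone is continuous (Corollary~\ref{BP}).
\item In ZF, there are two closed oligomorphic clones which are isomorphic but not topologically isomorphic (Proposition~\ref{norec}).
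\item In ZF, there is a closed clone, not oligomorphic, with a discontinuous projective homomorphism (Proposition~\ref{free}).
\end{enumerate}
\end{theorem}

It was also asked in \cite[Question~1.3]{BPP} whether the existence of a projective homomorphism implies the existence of a continuous one. We do not address this in ZFC. For closed oligomorphic clones, Theorem~\ref{thm:ZF}(1) shows that a positive answer is consistent with ZF+DC. Table~\ref{table} places our results next to the earlier ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|c|c|c|c|l}
Closed clones & All & Borel & Iso & Number & Reference\\\hline
Ramsey & yes & yes & yes & finite & \cite{KP}, Theorem~\ref{ramsey}\\
oligomorphic & no & yes & yes & finite or $2^{2^{\aleph_0}}$ & \cite{BPP}, Theorems~\ref{thm:main}, \ref{dichotomy}\\
arbitrary & no & no & no & can be $2^{\aleph_0}$ & Proposition~\ref{free}
\end{tabular}
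\medskip
\caption{Projective homomorphisms of closed clones. ``Ramsey'' refers to clones containing the automorphism group of a homogeneous Ramsey structure in a finite relational language. The columns record whether all of the homomorphisms are continuous, whether the Borel ones are, whether the continuous ones are exactly the isolated ones, and how many there are.}
\label{table}
\end{table}

\section{Borel measurable homomorphisms and property $\XC$}\label{sec:XC}

This section proves Theorem~\ref{thm:monoid}. Its arguments use only ZF+DC. A map into a countable discrete space is \emph{Baire measurable} if its fibres have the Baire property. We need the following case of \cite[Theorem~8.38]{Kec}.

\begin{lemma}\label{generic}
A Baire measurable map from $2^\N$ to a countable discrete space has a continuous restriction to some comeager set.
\end{lemma}

The next proof combines continuity on a comeager set, also used in \cite{BE}, with a comparison of points of $2^\N$ that differ in one coordinate. Such comparisons are familiar from automatic continuity for Polish groups, see \cite{Ros,RS}.

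\begin{theorem}\label{pettis}
Let $S$ be a Polish semigroup with property $\XC$, let $T$ be a countable discrete cancellative semigroup, and let $\chi:S\to T$ be a homomorphism. Suppose that $\chi\Phi$ is Baire measurable for every continuous $\Phi:2^\N\to S$, as is the case when $\chi$ is Borel measurable. Then $\chi$ is continuous.
\end{theorem}

\begin{proof}
Otherwise there is a sequence $s_n\to s$ with $\chi(s_n)\neq\chi(s)$ for all $n$. Take $(s_{n_j})$ and $\Phi$ from Definition~\ref{XC}. By Lemma~\ref{generic}, $\chi\Phi$ has a continuous restriction to a comeager set $K$. Let $\varphi_j$ be the homeomorphism of $2^\N$ which changes the $j$-th entry. By the Baire category theorem there is $a\in K$ with $\varphi_j(a)\in K$ for all $j$. Since $\varphi_j(a)\to a$, we have $\chi\Phi(\varphi_j(a))=\chi\Phi(a)$ for some $j$. The two points $a$ and $\varphi_j(a)$ are $a[j\mapsto0]$ and $a[j\mapsto1]$ in some order. So there are $b,c\in S$ with
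\[
\chi(b)\chi(s)\chi(c)=\chi(b)\chi(s_{n_j})\chi(c).
\]
Cancelling gives $\chi(s)=\chi(s_{n_j})$, a contradiction.
\end{proof}

For the rest of the section, $M\subseteq\Omega^\Omega$ is a closed monoid containing an oligomorphic permutation group $G$, and $\overline G$ is the closure of $G$ in $\Omega^\Omega$. We fix an enumeration $x_0,x_1,\ldots$ of $\Omega$ and put $\bar x_k=(x_0,\ldots,x_k)$. Maps act on tuples coordinatewise. The following compactness principle is from \cite{TB}.

\begin{lemma}\label{compact}
Let $Y$ be countable and let $h_n:Y\to\Omega$ for $n\in\N$. There are $n_0<n_1<\cdots$ and $\alpha_j\in G$ such that $(\alpha_jh_{n_j})_{j\in\N}$ converges pointwise.
\end{lemma}

\begin{proof}
Enumerate $Y$ as $y_0,y_1,\ldots$. Choose infinite sets $I_0\supseteq I_1\supseteq\cdots$ such that the tuples $h_n(y_0,\ldots,y_j)$ with $n\in I_j$ lie in a single $G$-orbit, and choose increasing $n_j\in I_j$. Put $\alpha_0=\id$, and let $\alpha_{j+1}\in G$ be such that $\alpha_{j+1}h_{n_{j+1}}$ and $\alpha_jh_{n_j}$ agree on $y_0,\ldots,y_j$.
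\end{proof}

Taking $Y$ to be a disjoint union, we may apply Lemma~\ref{compact} to countably many sequences at once, with the same $n_j$ and $\alpha_j$.

The element $e$ below is the substitute for a group of units. It belongs to a minimal closed left ideal of $M$. Such ideals were used in \cite{BKOPP} to construct model-complete cores.

\begin{lemma}\label{recurrent}
There is $e\in M$ such that the following hold for every $g\in M$:
\begin{enumerate}[\rm(1)]
\item for each $k$ there is $m_k\in M$ with $m_kge(\bar x_k)=e(\bar x_k)$;
\item there are $m\in M$ and $w\in\overline G$ with $mge=we$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite tuple $t$, the set $Mt=\{m(t):m\in M\}$ is a finite union of $G$-orbits, and $Mg(t)\subseteq Mt$ for all $g\in M$. Call $t$ \emph{minimal} if $Mg(t)=Mt$ for all $g\in M$. Every tuple $t$ has a minimal image $g(t)$: choose $g\in M$ so that $Mg(t)$ has as few orbits as possible. Also, images of minimal tuples under $M$ are minimal. Thus we can recursively find $h_n\in M$, with $h_{n+1}\in Mh_n$, such that $h_n(\bar x_k)$ is minimal for all $k\leq n$.

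By Lemma~\ref{compact}, some sequence $\alpha_jh_{n_j}$ converges to an element $e\in M$. Each $e(\bar x_k)$ equals $\alpha_jh_{n_j}(\bar x_k)$ for large $j$, and so is minimal. Hence $e(\bar x_k)\in Me(\bar x_k)=Mge(\bar x_k)$, which is (1).

For (2), apply Lemma~\ref{compact} to $(m_k)$ and to the constant sequence $\id$. We get $\beta_j\in G$ and a subsequence with $\beta_jm_{k_j}\to m\in M$ and $\beta_j\to w\in\overline G$. Since $m_kge\to e$, we have $mge=\lim_j\beta_jm_{k_j}ge=we$.
\end{proof}

\begin{proposition}\label{oligoXC}
The monoid $M$ has property $\XC$.
\end{proposition}

\begin{proof}
Let $s_n\to s$ in $M$, and take $e$ from Lemma~\ref{recurrent}. Choose $m_j\in M$ with $m_jse(\bar x_j)=e(\bar x_j)$, and choose $n_0<n_1<\cdots$ with $s_{n_j}e(\bar x_j)=se(\bar x_j)$. Put
\[
c_{j,0}=m_js,\qquad c_{j,1}=m_js_{n_j}.
\]
Both maps fix $e(x_0),\ldots,e(x_j)$. So, for $a\in2^\N$ and $i\in\N$, the value of
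\[
c_{i,a_i}\,c_{i+1,a_{i+1}}\cdots c_{l,a_l}\,e
\]
at $x_k$ is the same for all $l\geq\max(i,k)$. These products therefore converge, as $l\to\infty$, to some $\Phi_i(a)\in M$. Let $\Phi=\Phi_0$. The value of $\Phi(a)$ at $x_k$ depends only on $a_0,\ldots,a_k$, so $\Phi$ is continuous. By continuity of composition,
\[
\Phi(a)=c_{0,a_0}\cdots c_{j-1,a_{j-1}}\;c_{j,a_j}\;\Phi_{j+1}(a),
\]
and only the factor $c_{j,a_j}$ depends on $a_j$. Hence Definition~\ref{XC} is satisfied by $b=c_{0,a_0}\cdots c_{j-1,a_{j-1}}m_j$ and $c=\Phi_{j+1}(a)$.
\end{proof}

\begin{remark}\label{inj}
Let $\Inj(\N)$ be the monoid of injections $\N\to\N$, which is closed and oligomorphic. Sending the bijections to $1$ and the other injections to $0$ is a Borel measurable, discontinuous homomorphism to $(\{0,1\},\cdot)$. So cancellation is needed in Theorem~\ref{thm:monoid}. By \cite[Theorem~1.2]{BE}, it also follows that $\Inj(\N)$ does not have property $\XX$. The same example shows that Theorem~\ref{thm:main} needs some restriction on $\D$: the homomorphism extends to one from the clone generated by $\Inj(\N)$ to the clone on $\{0,1\}$ generated by the constant $0$.
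\end{remark}

\section{Continuous, Borel and isolated homomorphisms}\label{sec:main}

Here we prove Theorem~\ref{thm:main} and its first consequences. In this section and the next, $\C$ is a closed clone on $\Omega$ containing an oligomorphic group $G$, and $\D$ is a near-affine clone on a field $\F$ of characteristic $p$ with $q$ elements.

Adding dummy variables in Definition~\ref{nearaffine}(a), we see that the only unary operation of $\D$ is the identity. In the same way, for $\eta\in\Hom(\C,\D)$ and $f\in\C^{(2)}$ there is a unique $a_\eta(f)\in\F$ with
\[
\eta(f)(x,y)=a_\eta(f)\,x+(1-a_\eta(f))\,y .
\]
By Definition~\ref{nearaffine}(b), the function $a_\eta$ determines $\eta$. Taking a binary minor is a continuous map $\C^{(k)}\to\C^{(2)}$, so $\eta$ is continuous whenever $a_\eta$ is. For $\D=\Pj$ this reduction to binary operations is in \cite[Section~3]{BPP}.

For $f,g\in\C^{(2)}$ define $f^*(x,y)=f(y,x)$ and $(f\cdot g)(x,y)=f(g(x,y),y)$. The product is associative with identity $\pi_1$, and
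\begin{equation}\label{rules}
a_\eta(f^*)=1-a_\eta(f),\qquad a_\eta(f\cdot g)=a_\eta(f)\,a_\eta(g).
\end{equation}

To use Theorem~\ref{pettis}, we turn $\xi$ into a homomorphism from an oligomorphic monoid to a finite group.

\begin{proposition}\label{borelcont}
Every Borel measurable $\xi\in\Hom(\C,\D)$ is continuous.
\end{proposition}

\begin{proof}
Let $\sigma(z_0,\ldots,z_{p-1})=(z_1,\ldots,z_{p-1},z_0)$ be the cyclic shift of $p$-tuples over any set. For a $p$-ary operation $f$ put
\[
\hat f(z)=\bigl(f(z),f(\sigma z),\ldots,f(\sigma^{p-1}z)\bigr).
\]
The set $M=\{\hat f:f\in\C^{(p)}\}$ consists of the maps $\Omega^p\to\Omega^p$ which commute with $\sigma$ and have all components in $\C$. It is therefore a closed monoid, and $f\mapsto\hat f$ is a homeomorphism $\C^{(p)}\to M$. It contains $G$ acting coordinatewise on $\Omega^p$, so it is oligomorphic.

Define $\chi(\hat f)=\widehat{\xi(f)}$. This amounts to applying $\xi$ to each component of $\hat f$, so $\chi$ is a monoid homomorphism from $M$ to the monoid of self-maps of $\F^p$. If $\xi(f)=\sum_jc_jz_j$, then $\chi(\hat f)$ is the linear map $\sum_jc_j\sigma^j$. In characteristic $p$ we have
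\[
\Bigl(\sum_jc_j\sigma^j\Bigr)^p=\sum_jc_j^p\sigma^{jp}=\Bigl(\sum_jc_j\Bigr)^p\id=\id .
\]
Thus $\chi$ takes values in the finite group $\mathrm{GL}_p(\F)$. It is Borel measurable, and hence continuous by Theorem~\ref{pettis} and Proposition~\ref{oligoXC}. As $\xi(f)$ is the first component of $\chi(\hat f)$, the map $\xi$ is continuous on $\C^{(p)}$. Adding dummy variables shows that $a_\xi$ is continuous, and so $\xi$ is continuous.
\end{proof}

The next step applies Lemma~\ref{recurrent} to a second monoid.

\begin{proposition}\label{contiso}
Every continuous $\xi\in\Hom(\C,\D)$ is isolated. If $q=2$, then there is $f_0\in\C^{(2)}$ such that $\xi$ is the only element of $\Hom(\C,\D)$ sending $f_0$ to $\pi_1$.
\end{proposition}

\begin{proof}
For $f\in\C^{(2)}$ and $u\in\C^{(1)}$, let $\langle f,u\rangle$ be the self-map $(x,y)\mapsto(f(x,y),u(y))$ of $\Omega^2$. For $\eta\in\Hom(\C,\D)$ put $\lambda_\eta\langle f,u\rangle=a_\eta(f)$. The first component of $\langle f,u\rangle\langle g,v\rangle$ is $f(g(x,y),v(y))$, and $\eta(v)=\id$. So $\lambda_\eta$ is a homomorphism to $(\F,\cdot)$. Let
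\[
M=\{\langle f,u\rangle: f\in\C^{(2)},\ u\in\C^{(1)},\ a_\xi(f)=1\}.
\]
This is a monoid, and it is closed because $\xi$ is continuous. It contains $G$ acting coordinatewise on $\Omega^2$. The closure of this group consists of the maps $(x,y)\mapsto(u(x),u(y))$ with $u\in\overline G$, and every $\lambda_\eta$ equals $1$ on it.

Let $e=\langle f_0,u_0\rangle\in M$ be given by Lemma~\ref{recurrent}, so that $a_\xi(f_0)=1$. Fix any $\eta\in\Hom(\C,\D)$ with $a_\eta(f_0)=1$. If $a_\xi(g)=1$, then Lemma~\ref{recurrent}(2) gives an equation $m\langle g,\id\rangle e=we$. Applying $\lambda_\eta$ yields $\lambda_\eta(m)\,a_\eta(g)=1$. Hence
\begin{equation}\label{nonzero}
a_\xi(g)=1\ \Longrightarrow\ a_\eta(g)\neq0\qquad(g\in\C^{(2)}).
\end{equation}
If $q=2$, then applying \eqref{nonzero} to $g$ or to $g^*$ gives $a_\eta=a_\xi$. This proves the second assertion.

Now let $q$ be arbitrary. Powers below refer to the product $\cdot$\,. Suppose that $a_\xi(g)=1$ and $a_\eta(g)\neq1$. By \eqref{rules}, the operation $g'=((g^*)^{q-1})^*$ satisfies $a_\xi(g')=1$ and $a_\eta(g')=1-(1-a_\eta(g))^{q-1}=0$. This contradicts \eqref{nonzero}. Therefore
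\begin{equation}\label{one}
a_\xi(g)=1\ \Longrightarrow\ a_\eta(g)=1\qquad(g\in\C^{(2)}).
\end{equation}

We claim that $a_\xi(g)=a_\xi(h)$ implies $a_\eta(g)=a_\eta(h)$. Replacing $g,h$ by $g^*,h^*$ if necessary, we may assume that $a_\xi(g)\neq0$. With $d=g^{q-2}$ we then have $a_\xi(d\cdot g)=a_\xi(d\cdot h)=1$. By \eqref{one}, $a_\eta(d)a_\eta(g)=a_\eta(d)a_\eta(h)=1$, and the claim follows.

Choose $f_1,\ldots,f_r\in\C^{(2)}$ on which $a_\xi$ takes all of its values. If a homomorphism $\eta$ agrees with $\xi$ on $f_0,\ldots,f_r$, then the claim gives $a_\eta=a_\xi$. Hence $\eta=\xi$.
\end{proof}

\begin{proposition}\label{isoborel}
Every isolated $\xi\in\Hom(\C,\D)$ is Borel measurable.
\end{proposition}

\begin{proof}
Let $\xi$ be determined by its values on $f_0,\ldots,f_r$. For $d\in\D^{(k)}$ put $S_d=\{g\in\C^{(k)}:\xi(g)\neq d\}$. We show that $S_d$ is analytic.

By a \emph{system} we mean a finite set of equations between terms built by composition from projections and from variables $u_0,\ldots,u_r,v,w_1,\ldots,w_s$. The variables stand for operations of specified arities, where $u_i$ has the arity of $f_i$ and $v$ has arity $k$. There are countably many systems. Call a system $\Sigma$ \emph{forbidden} if it has no solution in $\D$ with $u_i=\xi(f_i)$ for all $i$ and $v=d$. Let $S_\Sigma$ be the set of $g\in\C^{(k)}$ such that $\Sigma$ has a solution in $\C$ with $u_i=f_i$ for all $i$ and $v=g$. This is a projection of a closed subset of a Polish space, so it is analytic.

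If $\Sigma$ is forbidden, then $S_\Sigma\subseteq S_d$, because $\xi$ maps solutions to solutions. Conversely, let $g\in S_d$. Then no homomorphism $\eta$ satisfies $\eta(f_i)=\xi(f_i)$ for all $i$ and $\eta(g)=d$. For an arity-preserving map $\eta:\C\to\D$, each of these equalities is a clopen condition. So is the preservation of any one projection or any one composition. By compactness of $\prod_n(\D^{(n)})^{\C^{(n)}}$, finitely many of these conditions are already inconsistent. Replace the operations occurring in them by variables, and add an equation for each coincidence among $f_0,\ldots,f_r,g$. The result is a forbidden system $\Sigma$ with $g\in S_\Sigma$.

Thus $S_d$ is a countable union of analytic sets, and is analytic. Its complement $\xi^{-1}(d)=\bigcap_{d'\neq d}S_{d'}$ is analytic too. By Souslin's theorem \cite[Theorem~14.11]{Kec}, $\xi^{-1}(d)$ is Borel.
\end{proof}

The three propositions together prove Theorem~\ref{thm:main}.

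\begin{corollary}\label{interpret}
Let $\A$ be a countable $\omega$-categorical structure, and let $\B$ be a finite structure with $\Pol(\B)$ near-affine. Then $\A$ pp-interprets $\B$ if and only if $\Hom(\Pol(\A),\Pol(\B))$ has an isolated point. Moreover, $\A$ pp-interprets all finite structures if and only if some binary polymorphism of $\A$ is sent to $\pi_1$ by exactly one projective homomorphism.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{TB} and~\ref{thm:main}. For the last assertion, also use the case $q=2$ of Proposition~\ref{contiso}.
\end{proof}

\begin{corollary}[ZF+DC+BP]\label{BP}
Every $\xi\in\Hom(\C,\D)$ is continuous.
\end{corollary}

\begin{proof}
Section~\ref{sec:XC} and the proof of Proposition~\ref{borelcont} use only ZF+DC. Borel measurability enters only through the hypothesis of Theorem~\ref{pettis}. Under BP every subset of $2^\N$ has the Baire property, so that hypothesis always holds.
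\end{proof}

\section{The number of homomorphisms}

A compact Hausdorff space is discrete exactly when it is finite. So Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}\label{finite}
All homomorphisms from $\C$ to $\D$ are continuous if and only if there are only finitely many of them.
\end{corollary}

We now prove Theorem~\ref{thm:structures}(3) and apply Corollary~\ref{finite} to Ramsey structures. Both arguments need limits which all homomorphisms respect, including the discontinuous ones. The sequences $\mathbf f=(f_N)_{N\in\N}$ of operations of $\C$ of constant arity form an abstract clone $\C^\N$ under termwise composition. We identify an operation with the corresponding constant sequence. The double use of compactness in the next proof follows the treatment of cognate operations in \cite[Section~4]{KP}.

\begin{lemma}\label{limit}
Let $\mathscr S$ be a countable subclone of $\C^\N$. There is an arity-preserving map $L:\mathscr S\to\C$, which takes the same value on sequences that eventually agree, such that for every $\eta\in\Hom(\C,\D)$:
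\begin{enumerate}[\rm(1)]
\item $\eta L:\mathscr S\to\D$ is a clone homomorphism;
\item if $\mathbf f\in\mathscr S$ converges to $g$, then $\eta L(\mathbf f)=\eta(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{compact}, after passing to a subsequence of the indices there are $\alpha_N\in G$ such that $L(\mathbf f)=\lim\alpha_Nf_N$ exists for all $\mathbf f\in\mathscr S$. In particular, $\alpha_N$ converges to some $w\in\overline G$. If $f_N\to g$, then $L(\mathbf f)=wg$. This gives (2), and shows that $\eta L$ preserves projections.

After passing to a further subsequence, there are $\beta_N\in G$ such that
\[
L'(\mathbf f)=\lim\,\beta_N\alpha_Nf_N(\alpha_N^{-1}z_1,\ldots,\alpha_N^{-1}z_k)
\]
exists for all $k$ and all $k$-ary $\mathbf f\in\mathscr S$. In particular, $\beta_N$ converges to some $v\in\overline G$. All these limits lie in $\C$. By continuity of composition,
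\[
L'(\mathbf f)\bigl(L(\mathbf h^1),\ldots,L(\mathbf h^k)\bigr)=\lim\beta_N\alpha_Nf_N(h^1_N,\ldots,h^k_N)=v\,L\bigl(\mathbf f(\mathbf h^1,\ldots,\mathbf h^k)\bigr).
\]
Apply $\eta$ to this equation. When $\mathbf h^1,\ldots,\mathbf h^k$ are the $k$-ary projections, we get $\eta L'(\mathbf f)=\eta L(\mathbf f)$. The general case then says that $\eta L$ preserves composition.
\end{proof}

For $f\in\C^{(2)}$ let $[f]=\{\eta\in\Hom(\C,\Pj):\eta(f)=\pi_1\}$. By \eqref{rules}, these sets form a Boolean algebra of clopen sets, and they separate points. By compactness, every clopen subset of $\Hom(\C,\Pj)$ is of the form $[f]$.

\begin{theorem}\label{dichotomy}
If $\Hom(\C,\Pj)$ is finite, then all its elements are continuous. Otherwise it has exactly $2^{2^{\aleph_0}}$ elements, and some of them are discontinuous.
\end{theorem}

\begin{proof}
By Corollary~\ref{finite}, only the cardinality of an infinite $\Hom(\C,\Pj)$ remains to be found. It is at most $2^{2^{\aleph_0}}$, since $|\C|\leq2^{\aleph_0}$. The Boolean algebra of clopen sets is infinite, so it contains pairwise disjoint non-empty sets $[d_n]$, $n\in\N$. Pick $\eta_n\in[d_n]$. Then $\eta_n(d_n)=\pi_1$, and $\eta_n(d_m)=\pi_2$ for $m\neq n$.

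Fix $I\subseteq\N$. Let $z_n=\pi_1$ for $n\in I$ and $z_n=\pi_2$ for $n\notin I$. Define
\[
h_{n,N}=\pi_1\quad(n\geq N),\qquad h_{n,N}=d_n(z_n,h_{n+1,N})\quad(n<N).
\]
Apply Lemma~\ref{limit} to the subclone generated by the $d_n$ and the sequences $\mathbf h_n=(h_{n,N})_{N\in\N}$, and put $g_n=L(\mathbf h_n)$. The sequences $\mathbf h_n$ and $d_n(z_n,\mathbf h_{n+1})$ eventually agree. So $\eta(g_n)=\eta(d_n)(z_n,\eta(g_{n+1}))$ for all $n$ and all $\eta$. It follows that
\[
\eta_n(g_0)=\eta_n(g_1)=\cdots=\eta_n(g_n)=z_n .
\]
Thus for every $I\subseteq\N$ some clopen set contains exactly those $\eta_n$ with $n\in I$. Hence the limits of $(\eta_n)$ along distinct ultrafilters on $\N$ are distinct, and there are $2^{2^{\aleph_0}}$ such ultrafilters.
\end{proof}

A topological group is \emph{extremely amenable} if each of its continuous actions on a non-empty compact Hausdorff space has a fixed point. We use the canonisation theorem in the following form \cite{Can}. Let $H$ and $K$ be permutation groups on countable sets $X$ and $Y$, with $H$ extremely amenable and $K$ oligomorphic, and let $f:X\to Y$. Then the closure of $KfH$ contains a \emph{canonical} function, that is, one which maps each $H$-orbit of finite tuples into a single $K$-orbit.

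\begin{theorem}\label{ramsey}
Let $\Delta$ be a homogeneous structure on $\Omega$ in a finite relational language with arities at most $r$, where $r\geq2$. Suppose that $\Aut(\Delta)$ has an oligomorphic extremely amenable subgroup $H$. Let $s$ and $t$ be the numbers of orbits of $H$ and of $\Aut(\Delta)$ on $\Omega^r$. If $\C\supseteq\Aut(\Delta)$, then all homomorphisms from $\C$ to $\D$ are continuous, and $|\Hom(\C,\Pj)|\leq s^2\log_2t$.
\end{theorem}

\begin{proof}
Take $G=\Aut(\Delta)$. Write $f\sim g$ if $\eta(f)=\eta(g)$ for all $\eta\in\Hom(\C,\D)$. Suppose that $f\in\C^{(2)}$ and that $g$ is the limit of a sequence $\alpha_Nf(\beta_Nx,\gamma_Ny)$ with $\alpha_N,\beta_N,\gamma_N\in G$. Apply Lemma~\ref{limit} to the subclone generated by $f$, $(\alpha_N)$, $(\beta_N)$ and $(\gamma_N)$. Since $\eta L$ sends unary sequences to the identity, we get $f\sim g$.

The group $H\times H$ is extremely amenable and acts on $\Omega^2$. By the canonisation theorem, every $f\in\C^{(2)}$ is therefore equivalent to some $g\in\C^{(2)}$ which is canonical from $H\times H$ to $G$. On $r$-tuples, such a $g$ induces one of at most $t^{s^2}$ maps from pairs of $H$-orbits to $G$-orbits. If $g$ and $g'$ induce the same map, then by homogeneity $g'$ is a limit of operations $\alpha_Ng$ with $\alpha_N\in G$, and so $g\sim g'$.

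Hence $\sim$ has at most $t^{s^2}$ classes on $\C^{(2)}$. So $\Hom(\C,\D)$ is finite, and Corollary~\ref{finite} applies. For $\D=\Pj$, every subset of the finite space $\Hom(\C,\Pj)$ is of the form $[f]$. This gives $2^{|\Hom(\C,\Pj)|}\leq t^{s^2}$.
\end{proof}

By \cite{KPT}, a subgroup $H$ as above exists whenever $\Delta$ has an $\omega$-categorical homogeneous Ramsey expansion, whose language may be infinite. When $H=\Aut(\Delta)$ and $\D=\Pj$, the continuity assertion is due to Karl and Pinsker \cite{KP}, as is the idea of comparing an operation with a canonical one in this way.

\section{Two examples in ZF}

This section completes the proof of Theorem~\ref{thm:ZF}. The first example shows that Corollary~\ref{interpret} could not have been obtained by reconstructing the whole topology, in any model of ZF. A closed oligomorphic monoid with a discontinuous automorphism was constructed in \cite{Rec}. Here we need to exclude every topological isomorphism.

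\begin{proposition}[ZF]\label{norec}
There are two closed oligomorphic monoids which are isomorphic but not topologically isomorphic. The same is true for clones.
\end{proposition}

\begin{proof}
Let $B$ be the Fra\"iss\'e limit of the finite structures having an $n$-uniform hypergraph relation $E_n$ for each $n\geq2$. It is homogeneous and $\Aut(B)$ is oligomorphic. Let $X=\{2,3,\ldots,\infty\}$ be the convergent sequence with limit $\infty$. For $n\in X$, let $K_n$ be the structure on $\N$ in which every $n$-element set is an $E_n$-edge and there are no other edges. Thus $K_\infty$ has no edges.

Let $\Omega$ be the disjoint union of $\N$, $B$ and $\{s,t_0,t_1,o\}$. The group $G=\operatorname{Sym}(\N)\times\Aut(B)$ acts oligomorphically on $\Omega$, fixing the last four points. Let $z$ be the constant map with value $o$. For an embedding $h:K_n\to B$ and $i\in\{0,1\}$, let $f_{h,i}:\Omega\to\Omega$ agree with $h$ on $\N$, send $s$ to $t_i$, and send all other points to $o$. We call $(n,i)$ the \emph{type} of $f_{h,i}$.

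The set of all the maps $f_{h,i}$ is closed. Indeed, if $h:\N\to B$ agrees on every finite set with an embedding of some $K_n$, then either its image contains an edge, which fixes $n$, or it embeds $K_\infty$. The type depends continuously on $f_{h,i}$, because the values at $0,\ldots,k-1$ either determine $n$ or show that $n>k$. For a closed set $Y\subseteq X\times\{0,1\}$, put
\[
M_Y=\overline G\cup\{z\}\cup Q_Y,\qquad Q_Y=\{f_{h,i}:\text{the type of $f_{h,i}$ is in }Y\}.
\]
The element $z$ is a zero, and
\begin{equation}\label{mult}
f_{h,i}\,f_{h',i'}=z,\qquad u\,f_{h,i}\,v=f_{uhv,i}\quad(u,v\in\overline G),
\end{equation}
where $f_{uhv,i}$ has the same type as $f_{h,i}$. So $M_Y$ is a closed oligomorphic monoid with group of units $G$. Consider the closed sets
\begin{align*}
Y_0&=\{(n,0):n<\infty\}\cup\{(\infty,0),(\infty,1)\},\\
Y_1&=\{(n,\,n\bmod2):n<\infty\}\cup\{(\infty,0),(\infty,1)\}.
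\end{align*}
Let $\theta:M_{Y_0}\to M_{Y_1}$ send $f_{h,0}$ to $f_{h,1}$ when $h$ embeds $K_n$ for an odd finite $n$, and fix all other elements. By \eqref{mult}, $\theta$ is an isomorphism.

Now $Q_Y$ is the set of non-zero elements of $M_Y$ with square zero. By homogeneity of $B$, for $f\in Q_Y$ the closure of $Gf$ is the set of elements of $Q_Y$ with the same type as $f$. So a topological isomorphism preserves the number of these \emph{type classes} which are not open. The set $Q_Y=\{f\in M_Y:f(s)\neq s,o\}$ is open, so the class of an isolated point of $Y$ is open.

A non-isolated point of $Y$ has the form $(\infty,i)$, and its class is not open. To see this, let $h$ embed $K_\infty$ and let $k\in\N$. Choose a finite $n>k$ with $(n,i)\in Y$. The restriction of $h$ to $\{0,\ldots,k-1\}$ embeds a finite substructure of $K_n$, and so extends to an embedding $h'$ of $K_n$ into $B$. Then $f_{h',i}$ agrees with $f_{h,i}$ outside $\{k,k+1,\ldots\}$. Consequently, $M_{Y_0}$ has one non-open type class and $M_{Y_1}$ has two. They are not topologically isomorphic.

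Finally, the operations $(y_1,\ldots,y_k)\mapsto f(y_j)$ with $f\in M_Y$ form a closed oligomorphic clone with unary part $M_Y$. The only constant map in $M_Y$ is $z$, and $\theta(z)=z$. So $\theta$ extends to an isomorphism of the clones given by $Y_0$ and $Y_1$. A topological isomorphism between them would restrict to one between $M_{Y_0}$ and $M_{Y_1}$.
\end{proof}

The second example shows that oligomorphicity is needed in Theorem~\ref{thm:main} and Corollary~\ref{BP}.

\begin{proposition}[ZF]\label{free}
There is a countable closed clone $\mathscr E$ on a countable set which has a discontinuous projective homomorphism, and also a continuous one which is not isolated. Every map on $\mathscr E$ is Borel measurable, and $|\Hom(\mathscr E,\Pj)|=2^{\aleph_0}$.
\end{proposition}

\begin{proof}
Let $T$ be the set of terms in variables $y_0,y_1,\ldots$ and binary symbols $F_n$, $n\in\N\cup\{\infty\}$. Enumerate $T$, and let $T_n$ consist of its first $n$ elements. Define binary operations on $T$ by $f_\infty(u,v)=F_\infty(u,v)$ and, for $n\in\N$,
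\[
f_n(u,v)=\begin{cases}F_\infty(u,v)&\text{if }u,v\in T_n,\\F_n(u,v)&\text{otherwise.}\end{cases}
\]
Then $f_n\to f_\infty$. Let $\mathscr E$ be the countable clone generated by these operations. Its $k$-ary elements are the operations $\tau^T$ obtained from terms $\tau$ in $y_0,\ldots,y_{k-1}$ by reading each $F_n$ as $f_n$.

Evaluated at distinct variables, $\tau^T$ returns $\tau$ in those variables, with some symbols possibly replaced by $F_\infty$. No symbol is replaced if the variables do not occur in $T_n$ for any $F_n$, $n\in\N$, appearing in $\tau$. So distinct terms give distinct operations, and $\mathscr E$ is freely generated by the $f_n$.

If a sequence $(\tau_j^T)$ converges, then evaluation at $(y_0,\ldots,y_{k-1})$ shows that the $\tau_j$ eventually differ only in the indices of their symbols. Along a subsequence all these indices converge in $\N\cup\{\infty\}$. Hence the limit is again of the form $\tau^T$, and $\mathscr E$ is closed.

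By freeness, $\Hom(\mathscr E,\Pj)$ is the Cantor space $\{\pi_1,\pi_2\}^{\N\cup\{\infty\}}$, which has no isolated points. The homomorphism sending $f_\infty$ to $\pi_2$ and every other $f_n$ to $\pi_1$ is discontinuous. The one sending all generators to $\pi_1$ is continuous, as it selects the leftmost variable of $\tau^T(y_0,\ldots,y_{k-1})$.
\end{proof}

\section{Open questions}

By Corollary~\ref{finite}, extending the theorem of Karl and Pinsker to all templates in the scope of the infinite-domain dichotomy conjecture (see \cite{BP}) is now a counting problem.

\begin{question}
Does the polymorphism clone of every first-order reduct of a finitely bounded homogeneous structure have only finitely many projective homomorphisms?
\end{question}

Remark~\ref{inj} shows that Theorem~\ref{thm:main} does not hold for every finite target.

\begin{question}
For which clones $\D$ on finite sets does Theorem~\ref{thm:main} hold?
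\end{question}

The polymorphism clone of the template of Horn-SAT is generated by a semilattice operation. It is not near-affine, so Corollary~\ref{interpret} does not apply to it.

\begin{question}
Does the abstract polymorphism clone of an $\omega$-categorical structure determine whether the structure pp-interprets the template of Horn-SAT?
\end{question}

\end{document}
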